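# Comparing p-divisible groups with local shtukas

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $F$ be a finite extension of $\mathbb Q_p$ with residue field $\mathbb F_q$ and absolute ramification index $e$. We ask up to which height the classification of Dieudonné modules for $F$ agrees with the one for $\mathbb F_q((t))$, compatibly with direct sums and with degrees of isogenies. We prove that the two agree up to height $(e-1)/2$ and that they disagree by height $(2p+3)(2e+p+3)$. In particular, there is no such dictionary between $p$-divisible groups and minuscule local shtukas, and for fixed $p$ the height at which a dictionary breaks down grows linearly in $e$. The obstruction is a numerical function which records how the isoclinic parts are glued together. We determine all such functions up to scaling. The answer depends on $p$ and on the characteristic of $F$, and membership is undecidable.

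**Contents**

1. Introduction
2. Preliminaries
3. The proof of the Main Theorem A (a)
4. The proof of the Main Theorem A (b)
5. On the Main Theorem B

References

## 1. Introduction

Fix a power $q$ of a prime $p$ and an algebraic closure $k$ of $\mathbb F_q$. The function field counterparts of $p$-divisible groups over $k$ are the minuscule local shtukas, and the two theories run in parallel to a remarkable extent (see [Ha]). In both, isogeny classes are indexed by Newton polygons. The truncations of level 1 and their closure relations have one description for both (see [Vi]). The dimensions of the moduli spaces of lattices in a given isogeny class obey one formula (see [Zh]).

These results concern finite sets of strata. Isomorphism classes, on the other hand, come in continuous families (see [Ma, Ch. III]), and the results just mentioned leave open whether the parallel extends to the full classification. We do not know of a printed conjecture on this question. We give it a precise form in Subsection 1.2, asking little of a possible dictionary, and we answer it.

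**1.1. Dieudonné modules.** Let $F$ be a non-archimedean local field with ring of integers $\mathcal O$, uniformizer $\pi$, and residue field $\mathbb F_q$. Let $W$ be the completed maximal unramified extension of $\mathcal O$, and let $B:=W[1/\pi]$. Let $v$ be the valuation of $B$ with $v(\pi)=1$. Let $\sigma$ be the $F$-automorphism of $B$ which lifts $x\mapsto x^q$. The length of a $W$-module is denoted by $\ell$.

A *Dieudonné module for $F$* is a pair $(M,\phi)$, where $M$ is a free $W$-module of finite rank and $\phi$ is a $\sigma$-linear endomorphism with $\pi M\subseteq\phi(M)\subseteq M$. Its *height* is the rank of $M$ and its *dimension* is $\ell(M/\phi(M))$. For $F=\mathbb Q_p$ these objects classify $p$-divisible groups over $k$. For $F=\mathbb F_q((t))$ they are the minuscule effective local shtukas over $k$.

**1.2. Equivalences up to a given height.** Let $\mathcal D_h(F)$ be the set of isomorphism classes of Dieudonné modules for $F$ of height at most $h$. We write $M_1\to M_2$ if $M_1$ is isomorphic to a Dieudonné submodule of $M_2$ of colength 1. For $F=\mathbb Q_p$ this records the existence of an isogeny of degree $p$.

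**1.2.1. Definition.** Let $F'$ be another local field with residue field $\mathbb F_q$. An *$h$-equivalence* between $F$ and $F'$ is a bijection $\mathcal D_h(F)\to\mathcal D_h(F')$ such that both it and its inverse preserve heights, direct sums of total height at most $h$, and the relation $\to$.

We require neither functoriality nor compatibility with families. We also require nothing about automorphism groups, which differ already in height 1.

The fields $F$ and $F'$ are *$n$-close* if there is a ring isomorphism $\mathcal O/\pi^n\simeq\mathcal O'/\pi'^n$ which induces the identity of $\mathbb F_q$.

**1.3. Main Theorem A.** *Let $h\ge1$.*

**(a)** *If $F$ and $F'$ are $(2h+1)$-close, then there is an $h$-equivalence between them which preserves Newton polygons.*

**(b)** *Assume that $F$ has characteristic $0$, and let $e:=v(p)$. If $h\ge(2p+3)(2e+p+3)$, then there is no $h$-equivalence between $F$ and $\mathbb F_q((t))$.*

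For $F$ of characteristic 0, let $h(F)$ be the supremum of those $h\ge0$ for which $F$ and $\mathbb F_q((t))$ are $h$-equivalent. As these two fields are $e$-close, we get the following.

**1.3.1. Corollary.** *We have*
$$\Big\lfloor\frac{e-1}{2}\Big\rfloor\le h(F)<(2p+3)(2e+p+3).$$
*In particular, no bijection between isomorphism classes of $p$-divisible groups over $\overline{\mathbb F}_p$ and of minuscule effective local shtukas for $\mathbb F_p((t))$ respects heights, products, and isogenies of degree $p$.*

Thus for fixed $p$ the order of growth of $h(F)$ is $e$. We do not determine the exact value of $h(\mathbb Q_p)$, nor whether it is bounded as $p$ varies.

Part (a) combines the method of close fields of Deligne and Kazhdan (see [De] and [Kz]) with a truncation bound that is uniform in $F$. For $F=\mathbb Q_p$ such bounds go back to Traverso [Tr], and the optimal one is proved in [LNV]. Our proof for general $F$ uses a variant of the level modules introduced by Vasiu in [Va, Subsect. 1.2]. Part (b) rests on the following invariant.

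**1.4. Rank functions.** Let $I$ be the set of Newton slopes of $M$, and let $M[1/\pi]=\bigoplus_{\alpha\in I}N_\alpha$ be the slope decomposition. Let $L_\alpha$ be the projection of $M$ to $N_\alpha$. For $S\subseteq I$ we define
$$M_S:=M\cap\bigoplus_{\alpha\in S}N_\alpha,\qquad r_M(S):=\ell\Big(\big(\bigoplus_{\alpha\in S}L_\alpha\big)\big/M_S\Big).$$
We call $r_M$ the *rank function* of $M$. It is zero if and only if $M$ is the direct sum of its isoclinic parts.

Let $r$ be an integer-valued function on the subsets of a finite set. We say that $r$ *occurs for $F$* if, after relabelling the set, it is the rank function of a Dieudonné module for $F$. We say that $r$ *occurs stably for $F$* if some positive rational multiple of it occurs.

A finite family of subgroups of an abelian group is called *redundant* if each member is contained in the sum of the other members.

**1.5. Main Theorem B.** *The following two statements are equivalent:*

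**(a)** *the function $r$ occurs stably for $F$;*

**(b)** *the function $r$ is a positive rational multiple of $S\mapsto\log_p|\sum_{i\in S}G_i|$, where $(G_i)$ is a redundant family of subgroups of a finite abelian $p$-group $G$, with $pG=0$ if $F$ has characteristic $p$.*

Which Newton polygons and which truncations of level 1 occur are combinatorial questions, with answers independent of $p$. The next two Corollaries show that rank functions behave differently.

**1.5.1. Corollary.** *There is a function on the subsets of a set with $2p+3$ elements which occurs for every local field of residue characteristic $p$, and which does not occur stably for any local field of another residue characteristic.*

**1.5.2. Corollary.** *Fix $F$. No algorithm decides whether a given function occurs stably for $F$.*

The configuration behind Theorem 1.3 (b) and Corollary 1.5.1 is due to Lazarson [La], who considered it over fields. Configurations of this kind over modules also appear in network coding (see [DFZ]). Corollary 1.5.2 is deduced from a theorem of Kühne and Yashfe [KY].

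## 2. Preliminaries

We use the Dieudonné–Manin theorem (see [Ma, Ch. II] and, for general $F$, [Ke, Ch. 14]). It says that isocrystals over $B$ form a semisimple category, whose simple objects are indexed by their slopes $\alpha\in\mathbb Q$. An isocrystal of slope $b/m$ has a basis on which $\phi^m$ acts as $\pi^b$. The slopes of a Dieudonné module lie in $[0,1]$, and every isocrystal with such slopes contains a Dieudonné module as a lattice.

**2.1. The Dieudonné ring.** Let $E$ be the ring generated over $W$ by $\phi$ and $\vartheta$, subject to the relations
$$\phi\vartheta=\vartheta\phi=\pi,\qquad \phi w=\sigma(w)\phi,\qquad w\vartheta=\vartheta\sigma(w)\qquad(w\in W).$$
Dieudonné modules are the left $E$-modules which are free of finite rank over $W$. For $a,b\ge1$ let
$$L(a,b):=E/E(\phi^a-\vartheta^b).$$
The classes of $1,\phi,\dots,\phi^{a-1},\vartheta,\dots,\vartheta^b$ form a $W$-basis, on which $\phi^{a+b}$ acts as $\pi^b$. Hence $L(a,b)$ is a Dieudonné module of height $a+b$ which is isoclinic of slope $b/(a+b)$. It surjects onto every $E$-module generated by one element killed by $\phi^a$ and $\vartheta^b$.

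**2.2. Lemma.** *An inclusion of Dieudonné modules of colength $d$ is a composite of $d$ inclusions of colength $1$. Two Dieudonné modules are isogenous if and only if they are joined by a chain of arrows $\to$, taken in either direction.*

*Proof.* For the first statement it suffices to show that a simple $E$-module $Q$ of finite length over $W$ has length 1. It is killed by $\pi$, and the kernels of $\phi$ and $\vartheta$ are $E$-submodules. If $\phi=\vartheta=0$ on $Q$, we are done. If $\phi\ne0$, then $\phi$ is bijective and $\vartheta=0$. As $k$ is algebraically closed, $\phi$ fixes a non-zero vector, and this vector spans $Q$. The case $\vartheta\ne0$ is symmetric.

The second statement follows, because the intersection of two Dieudonné modules which are lattices in the same isocrystal is again a Dieudonné module. $\square$

**2.3. Fact.** *An $h$-equivalence induces a permutation $\alpha\mapsto\alpha'$ of the rational numbers in $[0,1]$ of denominator at most $h$, such that the set of slopes of any $M$ is carried onto the set of slopes of the image of $M$. If the equivalence preserves dimensions, then it preserves Newton polygons.*

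*Proof.* By Lemma 2.2, the equivalence induces a bijection on isogeny classes which is compatible with direct sums. The simple classes are the non-zero classes which are not sums of two non-zero classes, so they are permuted. This gives the first statement. The slope of a simple class is its dimension divided by its height, and this gives the second one. $\square$

## 3. The proof of the Main Theorem A (a)

In Subsections 3.1 to 3.3, $(M,\phi)$ is a Dieudonné module of height at most $h$, and $N:=M[1/\pi]$. Let $\mathrm{pr}_\alpha$ be the projector of $N$ onto $N_\alpha$.

For $x\in N$ let $v(x):=\sup\{n\mid x\in\pi^nM\}$. For $u\in\operatorname{End}(N)$ we define $v(u)$ in the same way from the lattice $\operatorname{End}(M)$, and we put $\phi(u):=\phi\circ u\circ\phi^{-1}$.

The next Lemma is a two-sided form of the slope estimates of [Ka, Sect. 1.4] which also controls the projectors.

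**3.1. Lemma.** *For $x\in N$, $\alpha\in I$, and $i\in\mathbb Z$ we have*
$$v(\phi^i\mathrm{pr}_\alpha x)\ge v(x)+(i-h+1)\alpha. \tag{1}$$

*Proof.* Let $\lambda$ be an irrational real number. Let $R_\lambda$ be the ring of series $\sum_{j\in\mathbb Z}b_jT^j$, with $b_j\in B$ and $Tb=\sigma(b)T$, such that $v(b_j)+j\lambda\to\infty$ as $|j|\to\infty$. It is complete for
$$w\Big(\sum b_jT^j\Big):=\min_j\,(v(b_j)+j\lambda),$$
and $w(P_1P_2)\ge w(P_1)+w(P_2)$. The subscripts $<0$ and $\ge0$ denote the parts of a series in negative and in non-negative degrees.

The vectors $x,\phi x,\dots,\phi^hx$ are linearly dependent. So there is a non-zero $\Psi=\sum_{j=0}^ha_jT^j$ with $\Psi x=0$, where $T$ acts as $\phi$. As $\lambda$ is irrational, the minimum defining $w(\Psi)$ is attained at a single index $d$. Thus $\Psi=(1-U)a_dT^d$ with $w(U)>0$. The series $\Theta:=(a_dT^d)^{-1}\sum_{n\ge0}U^n$ satisfies $\Theta\Psi=1$ and $w(\Theta)\ge-w(\Psi)$.

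Write $x=x_{>\lambda}+x_{<\lambda}$ according to slopes. Both summands are killed by $\Psi$. By the Dieudonné–Manin theorem, a series of $R_\lambda$ whose degrees are bounded below converges on vectors of slopes $>\lambda$. A series whose degrees are bounded above converges on vectors of slopes $<\lambda$.

For $i\ge0$ we put
$$P:=(T^i\Theta)_{<0}\Psi=T^i-(T^i\Theta)_{\ge0}\Psi .$$
The first expression shows that $P$ has degrees at most $h-1$ and that $Px_{<\lambda}=0$. The second one shows that $P$ has non-negative degrees and that $Px_{>\lambda}=\phi^ix_{>\lambda}$. Hence $Px=\phi^ix_{>\lambda}$.

For $i<0$ we put instead
$$P:=(T^i\Theta)_{\ge0}\Psi=T^i-(T^i\Theta)_{<0}\Psi .$$
In the same way $P$ has degrees in $[0,h-1]$, and $Px=\phi^ix_{<\lambda}$.

In both cases $w(P)\ge i\lambda$. As $v(\phi^jx)\ge v(x)$ for $j\ge0$, we get
$$v(Px)\ge v(x)+\min_{0\le j\le h-1}(i-j)\lambda. \tag{2}$$

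If $\lambda<\alpha<\mu$ are irrational and close to $\alpha$, then
$$\mathrm{pr}_\alpha x=x_{>\lambda}-x_{>\mu}=x_{<\mu}-x_{<\lambda}.$$
We apply (2) to the first difference if $i\ge0$ and to the second one if $i<0$. Letting $\lambda$ and $\mu$ tend to $\alpha\ge0$ gives (1). $\square$

**3.2. A level module.** For $u\in\operatorname{End}(N)$ and $\alpha,\beta\in I$ let $u_{\beta\alpha}:=\mathrm{pr}_\beta\circ u\circ\mathrm{pr}_\alpha$. We define the $W$-module
$$\mathcal L:=\{u\mid v(\phi^i(u_{\beta\alpha}))\ge i(\beta-\alpha)\text{ for all }i\in\mathbb Z\text{ and }\alpha,\beta\in I\}.$$

**3.2.1. Lemma.** *We have $\pi^{2h-2}\operatorname{End}(M)\subseteq\mathcal L\subseteq\operatorname{End}(M)$ and $\mathcal L\subseteq(\phi-1)(\mathcal L)$.*

*Proof.* Taking $i=0$ gives $\mathcal L\subseteq\operatorname{End}(M)$. We have $\phi^i(u_{\beta\alpha})=(\phi^i\mathrm{pr}_\beta)\circ u\circ(\phi^{-i}\mathrm{pr}_\alpha)$. Applying (1) twice, we get
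$$v(\phi^i(u_{\beta\alpha}))\ge v(u)+i(\beta-\alpha)-(h-1)(\alpha+\beta).$$
As $\alpha+\beta\le2$, it follows that $\pi^{2h-2}\operatorname{End}(M)\subseteq\mathcal L$.

The module $\mathcal L$ is the direct sum of the lattices $\mathcal L_{\beta\alpha}:=\mathcal L\cap\operatorname{Hom}(N_\alpha,N_\beta)$. Let $u\in\mathcal L_{\beta\alpha}$. We look for $y\in\mathcal L_{\beta\alpha}$ with $\phi(y)-y=u$.

- If $\beta>\alpha$, then $\phi$ preserves $\mathcal L_{\beta\alpha}$ and $\phi^i(u)\to0$ as $i\to\infty$. We take $y:=-\sum_{i\ge0}\phi^i(u)$.
- If $\beta<\alpha$, then the same holds for $\phi^{-1}$. We take $y:=\sum_{i\ge1}\phi^{-i}(u)$.
- If $\beta=\alpha$, then $\phi$ is bijective on $\mathcal L_{\alpha\alpha}$, which therefore has a basis fixed by $\phi$. As $\sigma-1$ is surjective on $W$, a solution $y$ exists. $\square$

**3.3. Proposition.** *If $g\in GL(M)$ is congruent to $1$ modulo $\pi^{2h-1}$, then $(M,g\phi)$ is isomorphic to $(M,\phi)$.*

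*Proof.* Let $\gamma:=g-1$ and $u_0:=1$. Suppose that $u_j\in\pi^j\operatorname{End}(M)$ has been chosen. By Lemma 3.2.1 we have $u_j\gamma\in\pi^{j+1}\mathcal L$, so there is $u_{j+1}\in\pi^{j+1}\mathcal L$ with $\phi(u_{j+1})-u_{j+1}=u_j\gamma$.

The sum $u:=\sum_{j\ge0}u_j$ is congruent to 1 modulo $\pi$ and satisfies $\phi(u)-u=u\gamma$. This means that $\phi\circ u=u\circ g\phi$. $\square$

**3.4. End of the proof of 1.3 (a).** Let $n:=2h+1$. The isomorphism $\mathcal O/\pi^n\simeq\mathcal O'/\pi'^n$ extends, by unramified base change, to an isomorphism $W/\pi^n\simeq W'/\pi'^n$ which commutes with $\sigma$. We say that a matrix over $W$ and a matrix over $W'$ *correspond* if their reductions match under it.

A Dieudonné module of height $m\le h$ has the form $(W^m,A\sigma)$, where all elementary divisors of $A$ are $1$ or $\pi$. Let $A'$ correspond to $A$. As $n\ge2$, the elementary divisors of $A'$ have the same valuations as those of $A$. So $(W'^m,A'\sigma)$ is a Dieudonné module for $F'$ of the same dimension.

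Let $U:(W^m,A_1\sigma)\to(W^m,A_2\sigma)$ be an injective morphism of colength $\delta\in\{0,1\}$; thus $UA_1=A_2\sigma(U)$. Choose $A_1'$, $A_2'$, $U'$ corresponding to $A_1$, $A_2$, $U$. Then $\det U'$ has valuation $\delta$, so $\pi'U'^{-1}$ is integral. Therefore
$$A_1'':=U'^{-1}A_2'\sigma(U')\equiv A_1'\pmod{\pi'^{\,n-1}}.$$
As $\pi'A_1'^{-1}$ is integral, we have $A_1''=gA_1'$ with $g\equiv1$ modulo $\pi'^{\,2h-1}$. By Proposition 3.3, $(W'^m,A_1'\sigma)$ is isomorphic to $(W'^m,A_1''\sigma)$. The matrix $U'$ embeds the latter into $(W'^m,A_2'\sigma)$ with colength $\delta$.

The case $\delta=0$ shows that $A\mapsto A'$ defines a map $\mathcal D_h(F)\to\mathcal D_h(F')$ which is independent of all choices. Interchanging $F$ and $F'$ gives its inverse. The case $\delta=1$ shows that both maps preserve $\to$. They clearly preserve heights, dimensions, and direct sums. By Fact 2.3 they preserve Newton polygons. $\square$

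## 4. The proof of the Main Theorem A (b)

We first show that an equivalence preserves rank functions (Subsection 4.1). We then express rank functions through arrangements of modules of finite length (Subsection 4.2). Finally, we exhibit an arrangement which detects whether $p=0$ (Subsection 4.3).

**4.1. Proposition.** *Suppose that an $h$-equivalence takes $M$ to $M'$. Then $r_{M'}(S')=r_M(S)$ for every $S\subseteq I$, where $S'$ is the image of $S$ under the permutation of Fact 2.3.*

*Proof.* Write $M_\alpha:=M_{\{\alpha\}}$. We call a Dieudonné module *$S$-split* if it has the form $P\oplus\bigoplus_{\alpha\in I\setminus S}P_\alpha$, where the slopes of $P$ lie in $S$ and each $P_\alpha$ is isoclinic of slope $\alpha$.

Let $d_M(S)$ be the least number of arrows in a directed chain from an $S$-split module to $M$. By Fact 2.3 and Definition 1.2.1, we have $d_{M'}(S')=d_M(S)$.

Every $S$-split Dieudonné submodule of $M$ is contained in the $S$-split module $M_S\oplus\bigoplus_{\alpha\notin S}M_\alpha$. Hence Lemma 2.2 gives
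$$d_M(S)=\ell\Big(M\Big/\big(M_S\oplus\bigoplus_{\alpha\notin S}M_\alpha\big)\Big).$$
In particular,
$$d_M(I\setminus\{\alpha\})=\ell(L_\alpha/M_\alpha),\qquad d_M(\emptyset)-d_M(S)=\ell\Big(M_S\Big/\bigoplus_{\alpha\in S}M_\alpha\Big).$$
Therefore
$$r_M(S)=\sum_{\alpha\in S}d_M(I\setminus\{\alpha\})-d_M(\emptyset)+d_M(S).$$
The same formula holds for $M'$, and the Proposition follows. $\square$

**4.2. Proposition.** **(a)** *For every Dieudonné module $M$ there is a redundant family $(Q_\alpha)_{\alpha\in I}$ of submodules of a $W$-module of finite length such that $r_M(S)=\ell(\sum_{\alpha\in S}Q_\alpha)$ for all $S$.*

**(b)** *Let $(Q_i)_{1\le i\le s}$ be a redundant family of $E$-submodules of an $E$-module $Q$ of finite length over $W$. Let $P_1,\dots,P_s$ be non-zero isoclinic Dieudonné modules of pairwise distinct slopes, and let $f_i:P_i\to Q_i$ be $E$-linear surjections. Then*
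$$M:=\operatorname{Ker}\Big(\sum_i f_i:\bigoplus_iP_i\to Q\Big)$$
*is a Dieudonné module isogenous to $\bigoplus_iP_i$. If its slopes are labelled by $1,\dots,s$, then $r_M(S)=\ell(\sum_{i\in S}Q_i)$.*

*Proof.* For (a), let $Q_\alpha$ be the image of $L_\alpha$ in $(\bigoplus_{\beta\in I}L_\beta)/M$. Then $\sum_{\alpha\in S}Q_\alpha$ is isomorphic to $(\bigoplus_{\alpha\in S}L_\alpha)/M_S$. Every element of $L_\alpha$ is a component of an element of $M$, so the family is redundant.

In (b), $M$ is an $E$-submodule of finite colength of $\bigoplus_iP_i$, hence a Dieudonné module. By redundancy, $M$ projects onto each $P_i$. Finally, $M_S$ is the kernel of the surjection $\bigoplus_{i\in S}P_i\to\sum_{i\in S}Q_i$. $\square$

**4.3. Lazarson's configuration.** Let $n:=p+1$, and let $A$ be a module of finite length $\lambda$ over a commutative ring. Inside $A^n$ we consider the following $2p+3$ submodules:

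- the $i$-th coordinate axis $X_i$, for $1\le i\le n$;
- the diagonal $Z$;
- the submodule $Y_i$ of vectors $(a,\dots,a,0,a,\dots,a)$ with $0$ in the $i$-th place, for $1\le i\le n$.

We call this family $\mathcal C(A)$. It is redundant, because each of $X_i,Y_i,Z$ lies in the sum of the other two. For all $i$ it has the following properties:

**(i)** the modules $X_i$, $Y_i$, and $Z$ have length $\lambda$;

**(ii)** the modules $\sum_jX_j$, $\;Z+\sum_jX_j$, and $Z+\sum_{j\ne i}X_j$ have length $n\lambda$;

**(iii)** the module $Y_i+X_i+Z$ has length $2\lambda$, and $Y_i+\sum_{j\ne i}X_j$ has length $(n-1)\lambda$.

**4.3.1. Lemma.** *Let $X_1,\dots,X_n,Y_1,\dots,Y_n,Z$ be submodules of a module over any commutative ring, and suppose that (i) to (iii) hold. Then*
$$\ell\Big(\sum_iY_i\Big)=p\lambda+\ell(pZ). \tag{3}$$

*Proof.* By (i) and (ii), the sum of the $X_j$ is direct and contains $Z$. Moreover each projection $Z\to X_i$ is surjective, hence bijective. Through these projections we identify $\bigoplus_jX_j$ with $A^n$, where $A:=Z$. Then $Z$ becomes the diagonal.

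By (iii), $Y_i$ is contained in both $X_i+Z$ and $\sum_{j\ne i}X_j$. The intersection of these two modules consists of the vectors $(a,\dots,a,0,a,\dots,a)$ and has length $\lambda$. So it equals $Y_i$, and our family is $\mathcal C(A)$.

Thus $\sum_iY_i$ is the image of the endomorphism
$$(a_i)_i\longmapsto\Big(\sum_ja_j-a_i\Big)_i$$
of $A^n$. Its kernel consists of the vectors $(a,\dots,a)$ with $pa=(n-1)a=0$, so it has length $\lambda-\ell(pA)$. The image therefore has length $(n-1)\lambda+\ell(pA)$. $\square$

**4.4. End of the proof of 1.3 (b).** We take
$$A:=E/(E\phi^{e+1}+E\vartheta^{e+1}).$$
The ring $E$ is graded, with $\phi$ of degree $1$ and $\vartheta$ of degree $-1$. The part of $A$ of degree $j$ is isomorphic to $W/\pi^{e+1-|j|}$ if $|j|\le e$, and it is zero otherwise. Hence $A$ has finite length $\lambda$. Moreover $pA\ne0$, because $v(p)=e$.

The members of $\mathcal C(A)$ are $E$-submodules of $A^n$ isomorphic to $A$. We enumerate them as $Q_1,\dots,Q_{2p+3}$. By Subsection 2.1, the module $P_i:=L(e+1,e+i)$ surjects onto $Q_i$. The slopes $(e+i)/(2e+1+i)$ of these modules are pairwise distinct. Proposition 4.2 (b) gives a Dieudonné module $M$ for $F$ of height
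$$\sum_{i=1}^{2p+3}(2e+1+i)=(2p+3)(2e+p+3),$$
whose rank function records the lengths of the sums of members of $\mathcal C(A)$. By (3), its value on the set of labels of $Y_1,\dots,Y_n$ is $p\lambda+\ell(pA)$, which is greater than $p\lambda$.

Suppose that an $h$-equivalence takes $M$ to a Dieudonné module $M'$ for $\mathbb F_q((t))$. By Proposition 4.1, the rank functions of $M$ and $M'$ agree after relabelling. By Proposition 4.2 (a), we obtain submodules $X_i',Y_i',Z'$ of a $k[[t]]$-module which satisfy (i) to (iii) and for which $\ell(\sum_iY_i')>p\lambda$. But $pZ'=0$, so this contradicts (3). This completes the proof of the Main Theorem A. $\square$

## 5. On the Main Theorem B

**5.1. The proof of the Main Theorem B.** We first show that (a) implies (b). By Proposition 4.2 (a), a positive multiple of $r$ is given by a redundant family of submodules of some $\bigoplus_jW/\pi^{n_j}$.

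As $k$ is algebraic over $\mathbb F_q$, these submodules have generators in $G:=\bigoplus_j\mathcal O_f/\pi^{n_j}$ for some $f\ge1$. Here $\mathcal O_f\subset W$ is the unramified extension of $\mathcal O$ of degree $f$. Let $G_i$ be the $\mathcal O_f$-submodules spanned by these generators.

As $W$ is faithfully flat and unramified over $\mathcal O_f$, the lengths of all sums are unchanged, and the family $(G_i)$ is redundant. For an $\mathcal O_f$-module of finite length, $\log_p$ of the order is $f\log_pq$ times the length. If $F$ has characteristic $p$, then $pG=0$. So (b) holds.

Conversely, let $G$ and $(G_i)_{1\le i\le s}$ be as in (b). We choose an $E$-module $A$ as follows.

- If $F$ has characteristic 0, choose $m\ge1$ with $p^mG=0$ and let $A:=L(1,1)/p^mL(1,1)$.
- If $F$ has characteristic $p$, let $m:=1$ and let $A:=k$, with $\phi=\vartheta=0$.

In both cases $A$ is non-zero, of finite length over $W$, and flat over $\mathbb Z/p^m$. It is killed by $\phi^a$ and $\vartheta^a$ for some $a\ge1$.

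By flatness, the modules $Q_i:=A\otimes_{\mathbb Z}G_i$ form a redundant family of $E$-submodules of $A\otimes_{\mathbb Z}G$, and
$$\ell\Big(\sum_{i\in S}Q_i\Big)=\ell(A/pA)\cdot\log_p\Big|\sum_{i\in S}G_i\Big|.$$
Each $Q_i$ is a quotient of a non-empty finite direct sum of copies of $L(a,a+i)$. So Proposition 4.2 (b) shows that (a) holds. $\square$

**5.2. Proof of 1.5.1.** Let $r$ be the function given by the dimensions of the sums of members of $\mathcal C(\mathbb F_p)$. Let $F$ have residue characteristic $p$. We view $k$ as an $E$-module with $\phi=\vartheta=0$, and we apply Proposition 4.2 (b) to $\mathcal C(k)$ with $P_i:=L(1,i)$. This shows that $r$ occurs for $F$.

Suppose that $\lambda r$, with $\lambda>0$, occurs for a local field of another residue characteristic. Proposition 4.2 (a) gives modules which satisfy (i) to (iii) of Subsection 4.3, with $\ell(\sum_iY_i)=p\lambda$. But multiplication by $p$ is now bijective, so (3) gives $\ell(\sum_iY_i)=(p+1)\lambda$. This is a contradiction. $\square$

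**5.3. Proof of 1.5.2.** A finite matroid with rank function $\rho$ is *multilinear* over a field if there are an integer $c\ge1$ and subspaces $V_i$ of a vector space over that field such that $\dim\sum_{i\in S}V_i=c\rho(S)$ for all $S$. Kühne and Yashfe [KY] proved that, over any fixed field, no algorithm decides whether a given finite matroid is multilinear.

Adding a parallel copy of every element does not affect multilinearity. So we can assume that each element lies in the closure of the others. We claim that $\rho$ then occurs stably for $F$ if and only if the matroid is multilinear over $\mathbb F_p$. This claim implies the Corollary.

The "if" part follows from the Main Theorem B. For the converse, the Main Theorem B gives subgroups $G_i$ of a finite abelian $p$-group, and a number $c>0$, such that $\log_p|\sum_{i\in S}G_i|=c\rho(S)$.

Let $J$ be a basis of $S$ in the matroid. Comparing orders, we get $\sum_{i\in S}G_i=\bigoplus_{i\in J}G_i$. Let $V_i:=G_i[p]$ be the subgroup of elements killed by $p$. It follows that
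$$\sum_{i\in S}V_i=\bigoplus_{i\in J}V_i. \tag{4}$$
Taking for $S$ a circuit and varying $J$, we see that $\dim V_i$ is constant on each circuit. Hence it is constant on each connected component of the matroid, and it is positive except at loops. By (4), each connected component is multilinear over $\mathbb F_p$.

We replace the representations of the components by suitable powers, so that their dimensions $\dim V_i$ agree away from loops. Their direct sum is then a multilinear representation of the whole matroid. $\square$

## References

[De] P. Deligne, *Les corps locaux de caractéristique p, limites de corps locaux de caractéristique 0*, in: Représentations des groupes réductifs sur un corps local, Hermann, Paris, 1984, pp. 119–157.

[DFZ] R. Dougherty, C. Freiling, and K. Zeger, *Insufficiency of linear coding in network information flow*, IEEE Trans. Inform. Theory **51** (2005), pp. 2745–2759.

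[Ha] U. Hartl, *A dictionary between Fontaine-theory and its analogue in equal characteristic*, J. Number Theory **129** (2009), pp. 1734–1757.

[Ka] N. M. Katz, *Slope filtration of F-crystals*, Astérisque **63** (1979), pp. 113–163.

[Ke] K. S. Kedlaya, *p-adic differential equations*, Cambridge Stud. Adv. Math., Vol. **125**, Cambridge Univ. Press, 2010.

[KY] L. Kühne and G. Yashfe, *Representability of matroids by c-arrangements is undecidable*, Israel J. Math. **252** (2022), pp. 95–147.

[Kz] D. Kazhdan, *Representations of groups over close local fields*, J. Analyse Math. **47** (1986), pp. 175–179.

[La] T. Lazarson, *The representation problem for independence functions*, J. London Math. Soc. **33** (1958), pp. 21–25.

[LNV] E. Lau, M.-H. Nicole, and A. Vasiu, *Stratifications of Newton polygon strata and Traverso's conjectures for p-divisible groups*, Ann. of Math. (2) **178** (2013), pp. 789–834.

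[Ma] Yu. I. Manin, *The theory of commutative formal groups over fields of finite characteristic*, Russian Math. Surveys **18** (1963), no. 6, pp. 1–83.

[Tr] C. Traverso, *Sulla classificazione dei gruppi analitici commutativi di caratteristica positiva*, Ann. Scuola Norm. Sup. Pisa (3) **23** (1969), pp. 481–507.

[Va] A. Vasiu, *Reconstructing p-divisible groups from their truncations of small level*, Comment. Math. Helv. **85** (2010), pp. 165–202.

[Vi] E. Viehmann, *Truncations of level 1 of elements in the loop group of a reductive group*, Ann. of Math. (2) **179** (2014), pp. 1009–1040.

[Zh] X. Zhu, *Affine Grassmannians and the geometric Satake in mixed characteristic*, Ann. of Math. (2) **185** (2017), pp. 403–492.
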